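# The numbers constructible with marked ruler and compass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compass and a ruler with two marks can construct every real root of every polynomial of degree at most six from its coefficients. It follows that a real number is constructible with these tools if and only if it lies in a tower of real fields with all steps of degree at most six. In particular, $\sqrt[5]{2}$ is constructible, every angle can be divided into five equal parts, and the regular $n$-gon is constructible exactly when $\varphi(n)$ has no prime factor greater than $5$.

## 1. Introduction

### The rules

We use the standard rules [2, 3]. One may draw lines and circles from constructed points and intersect them, as usual. In addition, the ruler has two marks one unit apart.

Given a constructed point $O$ and constructed curves $C_1,C_2$, each a line or a circle, a *position* is a pair of points $P_1\in C_1$, $P_2\in C_2$ which are at distance $1$ and collinear with $O$. A *verging*, or *neusis*, constructs the two points of one isolated position.

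For a subfield $K\subset\mathbb R$, let $\mathcal N(K)$ be the set of coordinates of points constructible from $K\times\{0\}$. By the usual Euclidean constructions, it is a field closed under square roots of positive elements. A point is constructible if and only if both its coordinates lie in $\mathcal N(K)$. When no field is mentioned, $K=\mathbb Q$.

The problem is to determine $\mathcal N(\mathbb Q)$. Robertson and Snyder [7] describe it as one that "seems to have been known in some form for more than two millennia".

### Previous results

Verging was used in antiquity to trisect angles and extract cube roots, so it solves equations of degree at most four. Beyond that, the best results known to me are these.

- Baragar [2] proved that every constructible point, viewed as a complex number, lies in a tower over $\mathbb Q$ with steps of degree $2,3,5$ or $6$. He also constructed numbers not expressible by radicals.
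- Robertson and Snyder [7] constructed certain families of quintic irrationalities.
- Benjamin and Snyder constructed the regular $11$-gon [3] and the real fifth roots of certain cubic irrationals [4].

These works leave open the general quintic and sextic, angle quinsection, and the regular $25$-gon and $31$-gon. Even the constructibility of $\sqrt[5]2$ is stated as open in [4].

### New results

**Theorem A.** *Let $K\subset\mathbb R$ be a field and let $\xi\in\mathbb R$ have degree at most $6$ over $K$. Then $\xi\in\mathcal N(K)$. One verging suffices if the degree is at most $5$, and two suffice if it is $6$.*

**Theorem B.** *A real number lies in $\mathcal N(K)$ if and only if it lies in the top field of a tower*
$$K=K_0\subset K_1\subset\dots\subset K_m\subset\mathbb R,\qquad [K_{j+1}:K_j]\le 6 .$$

**Theorem C.** *For $n\geq3$, the regular $n$-gon is constructible if and only if $\varphi(n)=2^a3^b5^c$. In that case the least possible number of vergings is exactly $b+c$. Every angle can be divided into $m$ equal parts if and only if $m$ has no prime factor greater than $5$.*

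The necessity in Theorem B is essentially Baragar's theorem. The sufficiency is new. For $n\le100$, the newly constructible polygons are those with
$$n=25,\ 31,\ 41,\ 50,\ 61,\ 62,\ 75,\ 82,\ 93,\ 100.$$
Section 7 turns Theorem B into a finite test on Galois groups. It also shows that the word "real" is essential: the converse of Baragar's theorem is false for complex towers.

Our constructions verge between two circles, as the standard rules allow. We make no claim about the restricted variant in which one of the two curves must be a line.

### Method

Our method resembles the strategy by which Alperin [1, §5] determined the origami numbers. He takes two parabolas with perpendicular axes, so that one fold solves an equation in a simple normal form. He then uses a cubic resolvent and a change of coordinates to reduce a general problem to folding.

Here we take two circles centred on perpendicular axes through $O$. The sextics solved by this configuration are cut out by two *linear* equations on the coefficients, together with some inequalities. A quadratic resolvent brings any quintic into this family, and a cubic resolvent does the same for any sextic. The inequalities are met by approximation.

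## 2. The upper bound

We reprove Baragar's bound in the form we need.

**Lemma 1.** *If $O,C_1,C_2$ are defined over $K\subset\mathbb R$, the coordinates of an isolated position generate an extension of $K$ of degree at most $6$.*

*Proof.* Translate $O$ to the origin. Write $C_j$ as $\varepsilon_j|P|^2+\ell_j(P)+p_j=0$, with $\ell_j$ a linear form and all coefficients in $K$. A position has the form $P_1=r\mathbf u$, $P_2=(r+1)\mathbf u$, where $r\in\mathbb R$, $|\mathbf u|=1$, and
$$\varepsilon_1r^2+r\,\ell_1(\mathbf u)+p_1=0,\qquad \varepsilon_2(r+1)^2+(r+1)\,\ell_2(\mathbf u)+p_2=0. \tag{1}$$

Suppose first that $\ell_1,\ell_2$ are independent. If $r\in\{0,-1\}$, one of the equations puts $\mathbf u$ on a line defined over $K$, so the degree is at most $2$. Otherwise (1) gives $\mathbf u=\mathbf U(r)/(r(r+1))$, where $\mathbf U$ is a pair of polynomials over $K$ of degree at most $3$. Then $r$ is a root of $|\mathbf U(r)|^2-r^2(r+1)^2$. This polynomial has degree at most $6$, and it is nonzero because the position is isolated.

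Now suppose that $\ell_j=\lambda_j\ell$, with $\lambda_j\in K$ and $\ell\ne0$ defined over $K$. If $\mathbf u$ is perpendicular to $\ker\ell$, then $[K(\mathbf u):K]\le2$. For this $\mathbf u$, the equations (1) are not both trivial in $r$, so the total degree is at most $4$.

In the remaining case, $s=\ell(\mathbf u)$ is a local coordinate on the unit circle. The numbers $\lambda_1r$ and $\lambda_2(r+1)$ are not both zero, since otherwise $\mathbf u$ could rotate freely. So one equation expresses $s$ rationally in $r$, and the other becomes
$$\lambda_2(r+1)(\varepsilon_1r^2+p_1)-\lambda_1r\bigl(\varepsilon_2(r+1)^2+p_2\bigr)=0 .$$
This equation is nontrivial because the position is isolated. Hence $[K(r):K]\le3$ and $[K(r,\mathbf u):K(r)]\le2$. ∎

## 3. Two circles on perpendicular axes

**Lemma 2.** *Let $\alpha,\beta,p,q>0$ and $\kappa\in\mathbb R$ be given. Any real solution of*
$$\alpha^2r^2+\frac{p^2}{r^2}+\beta^2(r+1)^2+\frac{q^2}{(r+1)^2}=\kappa \tag{2}$$
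*can be constructed from these numbers with one verging.*

*Proof.* Suppose that a real solution exists. Then $\kappa>0$. With $R=\sqrt{\kappa+2\alpha p+2\beta q}$, equation (2) reads
$$\Bigl(\alpha r+\frac pr\Bigr)^2+\Bigl(\beta(r+1)+\frac q{r+1}\Bigr)^2=R^2. \tag{3}$$
The left side is at least $4\alpha p+4\beta q$, so $R^2>4\alpha p$ and $R^2>4\beta q$. Therefore
$$C_1:\ \alpha(x^2+y^2)-Rx+p=0,\qquad C_2:\ \beta(x^2+y^2)-Ry+q=0$$
are circles of positive radius. They can be drawn by Euclidean constructions, and neither passes through the origin $O$.

For a unit vector $\mathbf u=(u_1,u_2)$, the conditions $r\mathbf u\in C_1$ and $(r+1)\mathbf u\in C_2$ say that
$$Ru_1=\alpha r+\frac pr,\qquad Ru_2=\beta(r+1)+\frac q{r+1}.$$
Such a unit vector exists exactly when (3) holds. So the positions correspond bijectively to the real solutions of (2). There are finitely many, so all are isolated. From a position we recover $r=(|P_2|^2-|P_1|^2-1)/2$. ∎

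### Example: the fifth root of 2

Consider
$$22r^2+\frac1{r^2}+2(r+1)^2+\frac1{(r+1)^2}=14 .$$
Clearing denominators gives
$$0=24r^6+52r^5+20r^4-20r^3-10r^2+2r+1=(2r+1)(12r^5+20r^4-10r^2+1).$$
With $\eta=-1/r$, the quintic factor gives $\eta^5-10\eta^3+20\eta=12$.

Let $\theta=\sqrt[5]2$. Put $s=\theta^2$ and $t=\theta^3$ in the identity
$$(s+t)^5-5st(s+t)^3+5s^2t^2(s+t)=s^5+t^5 .$$
Since $st=2$ and $s^5+t^5=12$, the number $\eta=\theta^2+\theta^3$ is a root. It generates $\mathbb Q(\theta)$, so it is the only real root.

This gives the following construction. Put $R=\sqrt{14+2\sqrt{22}+2\sqrt2}$, and verge through the origin between the circles
$$\sqrt{22}\,(x^2+y^2)-Rx+1=0,\qquad \sqrt2\,(x^2+y^2)-Ry+1=0 .$$
There are two positions. One has $|OP_1|=1/2$, and the other has $|OP_1|=1/\eta\approx0.3527$. Since $\theta^2$ and $\theta^3$ are the roots of $X^2-\eta X+2$,
$$\sqrt[5]2=\frac{\eta+\sqrt{\eta^2-8}}{\eta-\sqrt{\eta^2-8}} .$$

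### Admissible sextics

Call a real polynomial $f(z)=z^6+c_5z^5+\dots+c_0$ *admissible* if
$$f'(1)=f(1),\qquad f'(-1)=-f(-1), \tag{E}$$
$$f(1)>0,\qquad f(-1)>0,\qquad |c_5|<2. \tag{I}$$

**Lemma 3.** *Any real root of an admissible sextic can be constructed from its coefficients with one verging.*

*Proof.* The residues of $f(z)/(z^2-1)^2$ at $1$ and $-1$ are $(f'(1)-f(1))/4$ and $(f'(-1)+f(-1))/4$. Both vanish by (E). The polynomial part begins $z^2+c_5z$. Hence
$$\frac{f(z)}{(z^2-1)^2}=\frac{2-c_5}{4}(z-1)^2+\frac{f(1)}{4(z-1)^2}+\frac{2+c_5}4(z+1)^2+\frac{f(-1)}{4(z+1)^2}-\kappa$$
for some $\kappa$ in the field generated by the coefficients. Put $z=2r+1$. Since $f(\pm1)\neq0$, the equation $f(z)=0$ becomes (2), with
$$\alpha^2=2-c_5,\qquad \beta^2=2+c_5,\qquad p^2=\frac{f(1)}{16},\qquad q^2=\frac{f(-1)}{16}.$$
These four numbers are positive by (I), so Lemma 2 applies. ∎

We need one model sextic for each possible number of real roots. For $k\in\mathbb R$, put
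$$f_k(z)=z^6-(k+2)z^4+(2k+4)z^2-2z+(3-k). \tag{4}$$

**Lemma 4.** *Every $f_k$ is admissible. For each $j\in\{2,4,6\}$ there is a $k\neq7/4$ such that $f_k$ has six distinct roots, exactly $j$ of them real.*

*Proof.* We have $f_k(1)=f_k'(1)=4$, $f_k(-1)=-f_k'(-1)=8$ and $c_5=0$. So $f_k$ is admissible. Also
$$f_k(z)=(z^2-1)^2\bigl(h(z)-k\bigr),\qquad h(z)=z^2+\frac1{(z-1)^2}+\frac2{(z+1)^2}.$$
On each of the intervals $(-\infty,-1)$, $(-1,1)$, $(1,\infty)$, the function $h$ is strictly convex and tends to $+\infty$ at both ends. Let $m_-,m_0,m_+$ be the respective minima.

We have $m_0\le h(0)=3$. For $z>1$,
$$h(z)>1+(z-1)^2+\frac1{(z-1)^2}\ge3,\qquad h(-z)-h(z)=\frac1{(z-1)^2}-\frac1{(z+1)^2}>0 .$$
Thus $m_0<m_+<m_-$. For $k$ in $(m_0,m_+)$, $(m_+,m_-)$ and $(m_-,\infty)$, there are respectively $2$, $4$ and $6$ real roots. It remains to avoid $7/4$ and the finitely many critical values of $h$ on $\mathbb C$. ∎

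## 4. Quintics

### Tschirnhaus transformations

Let $g\in K[x]$ have degree $n$ and distinct roots $\xi_1,\dots,\xi_n$, with $\xi_1$ real. For a field $F$ with $K\subset F\subset\mathbb R$, put
$$V(F)=\{(\tau(\xi_1),\dots,\tau(\xi_n)):\ \tau\in F[x],\ \deg\tau<n\},\qquad V=V(\mathbb R).$$
We use three standard facts.

**(T1)** By Lagrange interpolation, $V$ consists of all $v\in\mathbb C^n$ such that $v_j=\overline{v_i}$ whenever $\xi_j=\overline{\xi_i}$. So if a real polynomial of degree $n$ has distinct roots, and as many real roots as $g$, its roots can be ordered to form a point of $V$. The set $V(K)$ is dense in $V$, since $K$ is dense in $\mathbb R$.

**(T2)** For $v,v',\ldots\in V(F)$, a rational expression over $F$ in their coordinates that is invariant under simultaneous permutation of the indices has its value in $F$, whenever it is defined.

**(T3)** If $v\in V(F)$ has distinct coordinates, then $\xi_1\in F(v_1)$. Indeed, $\gcd(g(x),\tau(x)-v_1)=x-\xi_1$.

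### Proof of Theorem A in degree at most five

We first rewrite (E). Let $f=\prod_{i=1}^6(z-z_i)$ with all $z_i\ne\pm1$, and put
$$t_i=\frac{z_i+1}{z_i-1},\qquad\text{so that}\qquad z_i=\frac{t_i+1}{t_i-1}.$$
Then $\sum t_i=6-2f'(1)/f(1)$ and $\sum t_i^{-1}=6+2f'(-1)/f(-1)$. Hence (E) is equivalent to
$$\sum_{i=1}^6t_i=\sum_{i=1}^6t_i^{-1}=4. \tag{5}$$

Multiply the minimal polynomial of $\xi$ by rational linear factors, if necessary, to get a quintic $g\in K[x]$ with distinct roots and $\xi_1=\xi$. It has $1$, $3$ or $5$ real roots.

By Lemma 4, choose a model $f_k$ with distinct roots and with one more real root than $g$. Number its roots $z_i^0$ so that $z_6^0$ is real and nonzero and $(z_1^0,\dots,z_5^0)\in V$. The corresponding numbers $t_i^0$ satisfy (5). Moreover $v^0=(t_1^0,\dots,t_5^0)$ lies in $V$, and $t_6^0$ is real and different from $0,\pm1$.

For $v\in V$ near $v^0$, put $S=\sum_{i=1}^5v_i$ and $T=\sum_{i=1}^5v_i^{-1}$. Both are real. Consider the following equation in $\lambda$:
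$$(S+\lambda)(T+\lambda^{-1})=16. \tag{6}$$
At $v=v^0$ it has the solution $\lambda=t_6^0$, where both factors equal $4$. The $\lambda$-derivative of the left side there is $4-4/(t_6^0)^2\ne0$. By the implicit function theorem, (6) has a continuous real solution $\lambda(v)$ near $v^0$ with $\lambda(v^0)=t_6^0$.

Define
$$(t_1,\dots,t_6)=\frac4{S+\lambda}\,(v_1,\dots,v_5,\lambda),\qquad z_i=\frac{t_i+1}{t_i-1},\qquad f(z)=\prod_{i=1}^6(z-z_i).$$
By (6), the $t_i$ satisfy (5). So the real polynomial $f$ satisfies (E). As $v\to v^0$ we have $f\to f_k$. Therefore, for all $v$ close enough to $v^0$, the strict inequalities (I) hold and the coordinates of $v$ are distinct.

By (T1), choose such a $v$ in $V(K)$. Then $S,T\in K$, and (6) is the nontrivial equation
$$T\lambda^2+(ST-15)\lambda+S=0 .$$
So $\lambda$ is constructible without verging. By (T2), $f$ has coefficients in $K(\lambda)$. Lemma 3 constructs its real root $z_1$ with one verging. Finally $v_1\in K(\lambda,z_1)$, and $\xi\in K(v_1)$ by (T3). ∎

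## 5. Sextics

For a sextic there is no spare root to adjust. We use instead the following observation. If
$$F(z)=z^6+c_4z^4+c_2z^2+c_1z+c_0, \tag{7}$$
then
$$F'(1)-F(1)=5+3c_4+c_2-c_0=-\bigl(F'(-1)+F(-1)\bigr).$$
So for polynomials of the form (7), the two equations (E) coincide and do not involve $c_1$. Consequently, if $w>0$ is a root of the *cubic resolvent*
$$Q_F(w)=5w^3+3c_4w^2+c_2w-c_0, \tag{8}$$
then the rescaled polynomial $w^{-3}F(\sqrt w\,z)$ satisfies (E).

The form (7) is classical.

**Joubert's theorem** ([5]; see [6, Theorem 1]). *Every field extension of degree $6$ in characteristic $0$ has a generator whose minimal polynomial has the form (7).*

### Proof of Theorem A in degree six

Let $g$ be the minimal polynomial of $\xi=\xi_1$. It has $2$, $4$ or $6$ real roots. With $V$ as in Section 4, put
$$H=\Bigl\{y\in V:\sum y_i=0\Bigr\},\qquad X=\Bigl\{y\in H:\sum y_i^3=0\Bigr\}.$$
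The space $H$ has real dimension $5$, and its complexification is the hyperplane $\sum y_i=0$ in $\mathbb C^6$. Subtracting the mean of the coordinates shows that $H\cap V(K)$ is dense in $H$. By Newton's identities, $F_y=\prod(z-y_i)$ has the form (7) for every $y\in X$.

**Step 1: an open set of suitable points.** By Lemma 4, choose a model $f_k$ with $k\ne7/4$, with distinct roots, and with as many real roots as $g$. By (T1) and (4), its roots form a point $y^0\in X$. From (4) and (8),
$$Q_{f_k}(1)=0,\qquad Q_{f_k}'(1)=7-4k\ne0 .$$
So for $y\in X$ near $y^0$, the cubic $Q_{F_y}$ has a real root $w(y)$ near $1$. By continuity, $y^0$ has an open neighbourhood $U$ in $X$ such that, for all $y\in U$:

- the coordinates of $y$ are distinct;
- $w=w(y)$ is positive;
- $w^{-3}F_y(\sqrt w\,z)$ is admissible.

**Step 2: a point of $U$ over an extension of degree at most two.** By Joubert's theorem there is a nonzero $e\in X\cap V(K)$. We claim that the quadratic form $B(y)=\sum e_iy_i^2$ does not vanish identically on $U$.

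First, $B$ is nonzero on the hyperplane $\sum y_i=0$. Otherwise, evaluating it at differences of coordinate vectors would give $e_i+e_j=0$ for all $i\ne j$, forcing $e=0$.

Next, at a singular point of the cubic $\sum y_i^3=0$ in this hyperplane, all the $y_i^2$ are equal. So the corresponding hypersurface in $\mathbb P^4$ has finitely many singular points, and is therefore irreducible. Thus $B$ and the cubic are coprime, and their common zero set in $H$ has dimension at most $3$. But $y^0$ has six distinct coordinates, so it is a smooth point of $X$, and $U$ has dimension $4$. This proves the claim.

Choose $y^1\in U$ with $B(y^1)\ne0$. For $v\in H$, the condition $v+se\in X$ is
$$\sum v_i^3+3s\sum e_iv_i^2+3s^2\sum e_i^2v_i=0, \tag{9}$$
because $\sum e_i^3=0$. The coefficients are real, and at $v=y^1$ the number $s=0$ is a simple root. So for $v\in H\cap V(K)$ close enough to $y^1$, equation (9) is nontrivial and has a real root $s$ with $y=v+se\in U$. By (T2) its coefficients lie in $K$. Hence $[K(s):K]\le2$ and $y\in V(K(s))$.

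**Step 3: the construction.** The number $s$ and the coefficients of $F_y$ are constructible without verging. The number $w=w(y)$ has degree at most $3$ over $K(s)$, so Section 4 constructs it with at most one verging.

Now $y_1/\sqrt w$ is a real root of the admissible sextic $w^{-3}F_y(\sqrt w\,z)$. Lemma 3 constructs it with one more verging. Finally $\xi\in K(s,y_1)$ by (T3). ∎

*Remark.* Joubert's theorem serves only to save one verging. If $e$ is any nonzero element of $H\cap V(K)$, equation (9) acquires a cubic term, and the same proof works with three vergings.

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** Intersecting lines and circles gives real extensions of degree at most $2$. By Lemma 1, a verging gives a real extension of degree at most $6$. So every constructible number lies in a tower of the stated kind.

Conversely, each step of such a tower is generated by one real number of degree at most $6$. Theorem A and induction give $K_m\subset\mathcal N(K)$. ∎

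**Proof of Theorem C.** The field $L=\mathbb Q(\cos(2\pi/n))$ is real and abelian over $\mathbb Q$, of degree $\varphi(n)/2$. If $\varphi(n)=2^a3^b5^c$, it is reached by a real tower with $b$ cubic steps, $c$ quintic steps and some quadratic steps. By Theorem A, $b+c$ vergings suffice.

Conversely, suppose that the polygon is constructed with $N$ vergings. By Lemma 1, $[L:\mathbb Q]$ divides a number $2^jd_1\cdots d_N$ with every $d_i\le6$. The odd part of each $d_i$ is $1$, $3$ or $5$. Hence $\varphi(n)=2^a3^b5^c$ with $b+c\le N$.

For any angle $\psi$ and prime $\ell$, the number $\cos(\psi/\ell)$ has degree at most $\ell$ over $\mathbb Q(\cos\psi)$. So Theorem A divides every angle by $2$, $3$ and $5$, and hence by any product of these.

If every angle could be divided by $m$, and a prime $\ell\ge7$ divided $m$, then dividing $2\pi/3$ twice would construct the regular $3m^2$-gon. This is impossible, since $\ell$ divides $\varphi(3m^2)$. ∎

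## 7. A Galois criterion, and complex roots

Let $K\subset\mathbb R$, and let $M\subset\mathbb C$ be a finite Galois extension of $K$ with group $G$. Let $\sigma\in G$ be complex conjugation. Choose any strictly decreasing chain
$$G=G_0>G_1>\dots>G_s,\qquad \sigma\in G_j,\qquad [G_j:G_{j+1}]\le6,$$
that cannot be continued below $G_s$.

**Theorem D.** *The field $M\cap\mathcal N(K)$ is the fixed field of $G_s$.*

*Proof.* The fixed fields of the $G_j$ form a real tower with steps of degree at most $6$. So $F=M^{G_s}$ lies in $\mathcal N(K)$.

Conversely, let $x\in M\cap\mathcal N(K)$. Composing a tower from Theorem B with $F$ gives a real tower $F=F_0\subset\dots\subset F_m$ with steps of degree at most $6$ and $x\in F_m$. We show by induction that $M\cap F_j=F$.

If this holds for $j$, then $M$ and $F_j$ are linearly disjoint over $F$, since $M/F$ is Galois. So $M'=M\cap F_{j+1}$ satisfies $[M':F]=[M'F_j:F_j]\le6$. As $M'$ is real, it corresponds to a subgroup of $G_s$ of index at most $6$ containing $\sigma$. That subgroup must be $G_s$, so $M'=F$. Hence $x\in F$. ∎

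**Corollary E.** *All complex roots of a real polynomial of degree at most $6$ are constructible, as points, from its coefficients.*

*Proof.* Let $K$ be the coefficient field and $M$ the splitting field. Because the chain cannot be continued, $G_s$ has the following property:

$(*)$ In any action of $G_s$ on at most six points, a point fixed by $\sigma$ is fixed by $G_s$.

So on a nontrivial $G_s$-orbit of roots, $\sigma$ has no fixed point, and the orbit has size $2$, $4$ or $6$.

On an orbit of size $4$, $\sigma$ is a double transposition, so it fixes all three partitions into two pairs. By $(*)$, $G_s$ acts as the Klein four-group. It then permutes the two $\sigma$-orbits transitively, while $\sigma$ fixes both. This contradicts $(*)$.

On an orbit of size $6$, $\sigma$ is a triple transposition. Compose the action with an outer automorphism of $S_6$, so that $\sigma$ becomes a transposition. By $(*)$, the new image of $G_s$ fixes four points, so it has order $2$. This contradicts transitivity of the original action.

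Thus every root has degree at most $2$ over $M^{G_s}\subset\mathcal N(K)$, and is constructible. ∎

**Corollary F.** *No root of $g=x^5-x+2+i$ is a constructible point, although each lies in a tower over $\mathbb Q$ with steps of degree $2$ and $5$.*

*Proof.* Modulo the Gaussian prime $2-i$, the polynomial $g$ becomes $x^5-x+4$, which is irreducible over $\mathbb F_5$. Modulo $1+i$, it becomes $(x^2+x+1)(x^3+x^2+1)$ over $\mathbb F_2$. So its Galois group over $\mathbb Q(i)$ contains a $5$-cycle and a transposition, and equals $S_5$.

Let $M_1$ be its splitting field over $\mathbb Q(i)$. Modulo $2+i$, the polynomial becomes $x^5-x$. So $2+i$ splits completely in $M_1$, whereas $2-i$ does not. Hence $M_1\ne\overline{M_1}$. Their intersection is a proper normal subextension of $M_1/\mathbb Q(i)$, so it has degree at most $2$.

The field $M=M_1\overline{M_1}$ is Galois over $\mathbb Q$. By the preceding paragraph, $\operatorname{Gal}(M/\mathbb Q(i))$ contains $D=A_5\times A_5$. Conjugation by $\sigma$ exchanges the two factors.

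Take a chain as above with $K=\mathbb Q$, and suppose that $D\subset G_j$ with $j<s$. Since $|D|>6!$, the kernel of the action of $G_j$ on $G_j/G_{j+1}$ meets $D$ in a nontrivial normal subgroup. So it contains one factor of $D$. Being normalized by $\sigma$, it contains both. Thus $D\subset G_{j+1}$, and by induction $D\subset G_s$.

If a root of $g$ were constructible, then by Theorem D its real and imaginary parts would be fixed by $D$. Since $D$ fixes $i$, it would fix the root. But $D$ permutes the five roots transitively. ∎
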